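\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\var}{\text{\rm -var}}

\begin{document}

\title[Transportation--cost inequality, Gaussian rough paths]{A short proof of the transportation--cost inequality for diffusions driven by Gaussian rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riedel proved that the law of an SDE driven by a Gaussian rough path satisfies a $(2-\varepsilon)$-transportation--cost inequality in $p$-variation whenever the Cameron--Martin paths have bounded variation. We derive this theorem directly from two classical estimates: Talagrand's inequality in $\R^n$, and the Lipschitz continuity of the It\^o--Lyons map on bounded sets. The idea is to write the noise as a bounded rough path plus a shift, and to subdivide time according to the shift. This makes the Cass--Litterer--Lyons counting function, its tail estimate and the refined stability theory built on it unnecessary.
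\end{abstract}

\maketitle

\section*{Introduction}

A transportation--cost inequality bounds the cost of moving one probability measure onto another in terms of their relative entropy. A probability measure $\mu$ on a metric space $(E,d)$ is said to satisfy $T_r$ if, for some constant $C$ and all probability measures $\nu$,
\begin{align*}
 \inf_{\pi\in\Pi(\nu,\mu)}\left(\int_{E\times E} d(x,y)^r\,d\pi(x,y)\right)^{\frac1r}\le C\sqrt{H(\nu\,|\,\mu)}.
\end{align*}
Here $\Pi(\nu,\mu)$ is the set of couplings, and $H(\nu\,|\,\mu)$ equals $\int f\log f\,d\mu$ if $d\nu=f\,d\mu$ and $+\infty$ if there is no density. Such inequalities were introduced by Marton \cite{Mar86} as a route to concentration of measure. Talagrand \cite{Tal96} proved $T_2$ for Gaussian product measures, and Feyel and \"Ust\"unel \cite{FU04} proved it on abstract Wiener spaces for the Cameron--Martin distance.

We are concerned with the law of the solution to
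\begin{align}\label{eq:sde}
 dY_t=b(Y_t)\,dt+\sum_{i=1}^m\sigma_i(Y_t)\circ dX^i_t,\qquad Y_0=\xi\in\R^d,\quad t\in[0,T],
\end{align}
where $X$ is a continuous Gaussian process. Brownian drivers were treated in \cite{DGW04,Ust12}, and certain equations with fractional noise in \cite{Sau12}. For general drivers, \eqref{eq:sde} is understood in the rough paths sense of Lyons \cite{Lyo98}. Riedel \cite[Theorem 2.14]{Rie17} showed that the law of $Y$ then satisfies $T_{2-\varepsilon}$ for the $p$-variation distance, provided that the Cameron--Martin space embeds into the paths of bounded variation. Later work has dealt with rougher drivers and other cost functions \cite{GJ23}, with singular SPDEs \cite{BHT25}, and with the law of the rough path itself \cite{FKLLR26}. We are not aware of a second proof of Riedel's theorem, and our purpose is to give a short one (Theorem \ref{thm:main}).

The difficulty is integrability. One needs a Lipschitz constant for $X\mapsto Y$, in Cameron--Martin directions, which has moments of all orders. The standard rough path estimates give the exponential of the $p$-th power of the homogeneous rough path norm, and for $p>2$ this need not have any moments. In \cite{Rie17} the problem is solved with the function $N_\alpha$ of Cass, Litterer and Lyons \cite{CLL13}, which counts the intervals in a greedy partition of the rough path. That proof needs a $p$-variation version of the Lipschitz estimate in terms of $N_\alpha$ from \cite{BFRS16}, growth bounds in terms of $N_\alpha$ from \cite{FR13}, estimates for $N_\alpha$ under translation, and the tail estimate of \cite{CLL13}, which rests on Gaussian isoperimetry.

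We use none of these results. Almost every trajectory can be written as $z+h$, where the lift of $z$ lies in a fixed ball and the Cameron--Martin norm of $h$ has Gaussian tails. Section \ref{sec:gauss} obtains this decomposition, together with the coupling we need, from Talagrand's inequality in $\R^n$. In Section \ref{sec:det} we compare the solutions driven by $z+h$ and $z+h+k$. We cut $[0,T]$ into intervals on which $h$ and $k$ have variation at most one. Since $z$ is bounded on all of $[0,T]$, it plays no part in the choice of these intervals, and their number can simply be read off from $h$ and $k$. An elementary recursion gives the Lipschitz constant $K^{2+\|h\|_{1\var}}$, which has all moments. H\"older's inequality then finishes the proof in Section \ref{sec:main}.

Several of the ideas are borrowed. Splitting a Gaussian rough path into a bounded part and a shift goes back to Friz and Oberhauser \cite{FO10}. It is also the basis of \cite{CLL13}, where each greedy interval is shown to consume a fixed amount of the variation of the shift. Iterating a local estimate along a partition is the method of \cite{CLL13,FR13,BFRS16}. The final use of H\"older's inequality is that of \cite[Lemma 4.1]{Rie17}, which extends \cite[Lemma 2.1]{DGW04}. The results of Section \ref{sec:gauss} are known, and we include brief proofs. Our contribution is Proposition \ref{prop:shift}, and the observation that it can replace everything involving $N_\alpha$.

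\subsection*{Notation}

We write $P(E)$ for the Borel probability measures on $E$. If $\Psi$ is measurable, $\mu=\gamma\circ\Psi^{-1}$ and $d\nu=f\,d\mu$, then a change of variables shows that
\begin{align}\label{eq:pullback}
 d\hat\nu:=(f\circ\Psi)\,d\gamma\qquad\text{satisfies}\qquad \hat\nu\circ\Psi^{-1}=\nu,\quad H(\hat\nu\,|\,\gamma)=H(\nu\,|\,\mu).
\end{align}
For a function $(u,v)\mapsto G_{u,v}$, an interval $I$ and $r\ge1$, let
\begin{align*}
 \|G\|_{r\var;I}:=\sup\Big(\sum_i|G_{t_i,t_{i+1}}|^r\Big)^{\frac1r},
\end{align*}
the supremum being over the partitions of $I$. We drop $I$ when $I=[0,T]$. A path $x$ enters this definition through its increments $x_{u,v}=x_v-x_u$, and $d_{p\var}(x,y):=\|x-y\|_{p\var}$. The continuous paths of bounded variation form the space $C^{1\var}$. The spaces $C_0$ and $C_\xi$ consist of the continuous paths in $\R^m$ and $\R^d$ starting at $0$ and $\xi$ respectively, and carry the uniform topology. The dimensions $m$ and $d$ are fixed throughout.

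\section{Transportation and concentration on a Gaussian space}\label{sec:gauss}

Let $\gamma$ be a Gaussian measure on a separable Fr\'echet space $F$, with mean $a$ and Cameron--Martin space $\cH$. Put $d_\cH(x,y)=|x-y|_\cH$ if $x-y\in\cH$, and $d_\cH(x,y)=\infty$ otherwise. We use two textbook facts \cite[Section 3.2 and Theorem 3.5.1]{Bog98}. First, $\cH$ is a separable Hilbert space whose closed unit ball $B$ is compact in $F$. Second, if $(e_i)$ is an orthonormal basis of $\cH$ and $g$ is the standard Gaussian product measure on $\R^\N$, then the series
\begin{align*}
 \Psi(u):=a+\sum_i u_ie_i
\end{align*}
converges in $F$ for $g$-almost every $u$, and $g\circ\Psi^{-1}=\gamma$.

Talagrand's inequality \cite{Tal96} states that the standard Gaussian measure $g_n$ on $\R^n$ and any $\eta\in P(\R^n)$ have a coupling $(U,V)$ with $\E|U-V|^2\le 2H(\eta\,|\,g_n)$. Its extension to $F$, which is \cite[Theorem 1.2]{Rie17} (see \cite{FU04} for Banach spaces), takes a single passage to the limit in coordinates.

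\begin{theorem}\label{thm:coupling}
For every $\nu\in P(F)$ there are random variables $X$ and $X'$ with laws $\gamma$ and $\nu$ such that
\begin{align*}
 \E\,d_\cH(X,X')^2\le 2H(\nu\,|\,\gamma).
\end{align*}
\end{theorem}

\begin{proof}
We may assume $H:=H(\nu\,|\,\gamma)<\infty$. By \eqref{eq:pullback}, $\nu=\hat\nu\circ\Psi^{-1}$ with $H(\hat\nu\,|\,g)=H$. By Jensen's inequality, the marginal of $\hat\nu$ on the first $n$ coordinates has entropy at most $H$ relative to $g_n$. Hence $g_n$ and this marginal have a coupling $(U^n,V^n)$ with $\E|U^n-V^n|^2\le2H$. Extend both vectors by zeros. The law of each coordinate is eventually independent of $n$, so the pairs are tight in $\R^\N\times\R^\N$. Any limit in law $(U,V)$ has marginals $g$ and $\hat\nu$, and $\E\sum_i(U_i-V_i)^2\le2H$ by lower semicontinuity. (If $\dim\cH<\infty$, no limit is needed.)

Since $\hat\nu\ll g$, both series $X:=\Psi(U)$ and $X':=\Psi(V)$ converge almost surely. Their difference is $\sum_i(U_i-V_i)e_i$, so $d_\cH(X,X')^2=\sum_i(U_i-V_i)^2$ almost surely.
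\end{proof}

The following weak form of Gaussian concentration is enough for us. Its proof is a variant of Marton's conditioning argument \cite{Mar86}.

\begin{corollary}\label{cor:tail}
Let $A\subset F$ be compact with $\gamma(A)\ge\frac12$, and let $\tau(x)$ be the least integer $n\ge0$ with $x\in A+nB$, or $\infty$ if there is none. Then $\gamma(\tau>n)\le e^{-n^2/4}$ for all integers $n\geq0$. In particular, for every $\lambda>0$,
\begin{align*}
 \int e^{\lambda\tau}\,d\gamma\le 1+\sum_{n\ge0}e^{\lambda(n+1)-n^2/4}<\infty.
\end{align*}
\end{corollary}

\begin{proof}
The set $\{\tau>n\}$ is open, and we may assume that it has positive measure. Apply Theorem \ref{thm:coupling} to $\nu=\gamma(\,\cdot\,|\,\tau>n)$, whose entropy is $-\log\gamma(\tau>n)$. Almost surely on the event $\{X\in A\}$ we have $d_\cH(X,X')>n$. Therefore $n^2/2\le-2\log\gamma(\tau>n)$.
\end{proof}

\section{Application to diffusions}\label{sec:diff}

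Fix $p\in[1,3)$ and $\theta>p$. Let $V=(b,\sigma_1,\dots,\sigma_m)$ be vector fields on $\R^d$ with $|V|_{\mathrm{Lip}^\theta}\le\beta$, in the sense of \cite[Chapter 10]{FV10}.

\subsection{Deterministic estimates}\label{sec:det}

By a rough path we mean a weakly geometric $p$-rough path $\bx=(x,\bx^{(2)})$ in $\R^{1+m}$. We use the inhomogeneous norm
\begin{align*}
 \|\bx\|_I:=\|x\|_{p\var;I}+\|\bx^{(2)}\|_{p/2\var;I},
\end{align*}
which we also apply to the levelwise difference of two rough paths. If $p<2$, all second level terms are to be omitted. The one estimate we quote from rough paths theory is the local Lipschitz form of Lyons' continuity theorem.

\begin{theorem}[{\cite[Theorem 10.26]{FV10}}]\label{thm:lyons}
The equation $dy=V(y)\,d\bx$ has a unique solution for every rough path $\bx$ and every initial value. For each $M$ there is a constant $C_M=C(M,p,\theta,\beta)$ with the following property. If $y,y'$ are solutions on $I=[s,t]$ driven by $\bx,\bx'$, and $\|\bx\|_I,\|\bx'\|_I\le M$, then
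\begin{align*}
 \|y-y'\|_{p\var;I}\le C_M\big(|y_s-y'_s|+\|\bx-\bx'\|_I\big).
\end{align*}
\end{theorem}

In \cite{FV10} the estimate is written relative to a control. The form above corresponds to the usual choice of control: a fixed multiple of the sum of $\|\mathbf w^{(i)}\|^{p/i}_{p/i\var;[u,v]}$ over the levels $i$ of $\mathbf w=\bx$, $\bx'$ and (when $\bx\neq\bx'$) $(\bx-\bx')/\|\bx-\bx'\|_I$. We shall use only one value of $M$, so the growth of $C_M$ is irrelevant.

For $k\in C^{1\var}$, the translate $T_k\bx$ is the rough path with first level $x+k$ and second level
\begin{align}\label{eq:translate}
 \bx^{(2)}_{u,v}+\int_u^v x_{u,w}\otimes dk_w+\int_u^v dk_w\otimes x_{w,v}+\int_u^v k_{u,w}\otimes dk_w,
\end{align}
see \cite[Section 9.4.6]{FV10}. These are Riemann--Stieltjes integrals, and $T_kT_h=T_{h+k}$.

\begin{lemma}\label{lem:translate}
If $\|k\|_{1\var;I}\le1$, then $\|T_k\bx-\bx\|_I\le2(1+\|\bx\|_I)\,\|k\|_{1\var;I}$.
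\end{lemma}

\begin{proof}
The first level contributes at most $\|k\|_{1\var;I}$. For $[u,v]\subset I$, the three integrals in \eqref{eq:translate} have total size at most $(2\|\bx\|_I+1)\|k\|_{1\var;[u,v]}$. Sum this over a partition, and note that the $\ell^1$-norm dominates the $\ell^{p/2}$-norm for $p\ge2$.
\end{proof}

The next proposition is the key step. There is no restriction on the size of either shift.

\begin{proposition}\label{prop:shift}
For each $R\ge0$ there is a constant $K=K(R,p,\theta,\beta)>1$ with the following property. Let $\|\bz\|_{[0,T]}\le R$ and $h,k\in C^{1\var}$. Then the solutions $y,y'$ driven by $T_h\bz$ and $T_{h+k}\bz$, with $y_0=y_0'$, satisfy
\begin{align*}
 \|y-y'\|_{p\var}\le K^{2+\|h\|_{1\var}}\,\|k\|_{1\var}.
\end{align*}
\end{proposition}

\begin{proof}
Put $\bx=T_h\bz$, $\bx'=T_k\bx$, $\ell=\|h\|_{1\var}$ and $\delta=\|k\|_{1\var}$. Total variation is additive and continuous in the endpoints. We can therefore cut $[0,T]$ into $n\le1+\ell+\delta$ consecutive intervals $I_1,\dots,I_n$, on each of which $h$ and $k$ have variation at most one.

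Let $I=[s,t]$ be one of these intervals, and put $M=9(1+R)$. Lemma \ref{lem:translate}, applied first to $(\bz,h)$ and then to $(\bx,k)$, gives
\begin{align*}
 1+\|\bx\|_I\le3(1+R),\qquad \|\bx'\|_I\le M,\qquad \|\bx-\bx'\|_I\le M\delta.
\end{align*}
Theorem \ref{thm:lyons} thus bounds $\|y-y'\|_{p\var;I}$ by $C_M(|y_s-y_s'|+M\delta)$. It also bounds each of $\|y\|_{p\var;I}$ and $\|y'\|_{p\var;I}$ by $C_MM$, by comparison with the constant solutions driven by the trivial rough path. With $c=2MC_M$ we obtain
\begin{align}\label{eq:step}
 \|y-y'\|_{p\var;I}\le c\min\big\{1,\ |y_s-y'_s|+\delta\big\}.
\end{align}

Let $D_j=\sum_{i\le j}\|y-y'\|_{p\var;I_i}$, with $D_0=0$. At the left endpoint of $I_j$ we have $|y-y'|\le D_{j-1}$. Hence \eqref{eq:step} yields, with $K=1+c$,
\begin{align*}
 D_j\le D_{j-1}+c\qquad\text{and}\qquad D_j+\delta\le K(D_{j-1}+\delta).
\end{align*}
The $p$-variation seminorm of a path is subadditive over adjacent intervals, so
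\begin{align*}
 \|y-y'\|_{p\var}\le D_n\le\min\{cn,\ K^n\delta\}.
\end{align*}
If $\delta\le1$, then $K^n\delta\le K^{2+\ell}\delta$. If $\delta>1$, then $cn\le c(2+\ell)\delta\le K^{2+\ell}\delta$ by Bernoulli's inequality.
\end{proof}

\subsection{The transportation inequality for SDEs}\label{sec:main}

Let $\gamma$ be the law on $C_0$ of the Gaussian process $X$, and let $\cH$ be its Cameron--Martin space. Let $S$ be a measurable lift map from $C_0$ to the geometric $p$-rough paths in $\R^m$. The hypotheses are those of \cite[Theorem 2.14]{Rie17}:
\begin{itemize}
 \item[(i)] There is a continuous embedding $\iota\colon\cH\hookrightarrow C^{1\var}$, with operator norm $\|\iota\|$.
 \item[(ii)] For $\gamma$-almost every $x$, we have $S(x+h)=T_hS(x)$ for all $h\in\cH$.
\end{itemize}
They hold, for instance, for Brownian motion and for bifractional Brownian motion with $2HK=1$; see \cite{FGGR16} and \cite[Remark 2.12 and Example 2.15]{Rie17}.

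As usual, the drift is handled by making time a component of the driver. We identify $\R^m$ with $\{0\}\times\R^m\subset\R^{1+m}$ and put $e_t=(t,0)$, so that $T_eS(x)$ is the space--time lift of $x$. Let $\Phi(x)\in C_\xi$ solve $dy=V(y)\,d(T_eS(x))$. The map $\Phi$ is measurable, and the solution to \eqref{eq:sde} is $Y=\Phi(X)$. Finally, fix a number $R$ with $\gamma\{x:\|S(x)\|_{[0,T]}\le R\}>\frac12$.

\begin{theorem}\label{thm:main}
Assume {\rm(i)} and {\rm(ii)}, and let $\mu$ be the law of $Y$. For every $\varepsilon\in(0,2)$ there is a constant $C$, depending only on $\varepsilon,p,\theta,\beta$ and on $T,R,\|\iota\|$, such that all $\nu\in P(C_\xi)$ satisfy
\begin{align*}
 \inf_{\pi\in\Pi(\nu,\mu)}\left(\int_{C_\xi\times C_\xi}d_{p\var}(y,y')^{2-\varepsilon}\,d\pi(y,y')\right)^{\frac1{2-\varepsilon}}\le C\,\|\iota\|\sqrt{H(\nu\,|\,\mu)}.
\end{align*}
\end{theorem}

\begin{proof}
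By inner regularity, there is a compact set $A\subset C_0$ with $\gamma(A)\ge\frac12$ such that every $z\in A$ satisfies $\|S(z)\|_{[0,T]}\le R$ and the identity in (ii). Let $\tau$ be as in Corollary \ref{cor:tail}.

Suppose that $\tau(x)<\infty$, and write $x=z+h$ with $z\in A$ and $|h|_\cH\le\tau(x)$. For $k\in\cH$, the paths $\Phi(x)$ and $\Phi(x+k)$ are driven by $T_{e+h}S(z)$ and $T_{e+h+k}S(z)$. Proposition \ref{prop:shift} and (i) give
\begin{align}\label{eq:lip}
 d_{p\var}\big(\Phi(x),\Phi(x+k)\big)\le L(x)\,\|\iota\|\,|k|_\cH,\qquad L(x):=K^{2+T+\|\iota\|\tau(x)}.
\end{align}
By Corollary \ref{cor:tail}, $\tau$ is finite almost surely, and for every $s<\infty$ the norm $\|L\|_{L^s(\gamma)}$ is bounded in terms of $s$, $K$, $T$ and $\|\iota\|$.

We may assume $H(\nu\,|\,\mu)<\infty$. By \eqref{eq:pullback}, $\nu=\hat\nu\circ\Phi^{-1}$ with $H(\hat\nu\,|\,\gamma)=H(\nu\,|\,\mu)$. Let $(X,X')$ be the coupling of $\gamma$ and $\hat\nu$ from Theorem \ref{thm:coupling}. Then $\Phi(X)$ and $\Phi(X')$ have laws $\mu$ and $\nu$, and $X'-X\in\cH$ almost surely. Put $r=2-\varepsilon$ and $s=2r/\varepsilon$, so that $\frac1r=\frac1s+\frac12$. By \eqref{eq:lip} and H\"older's inequality,
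\begin{align*}
 \big(\E\,d_{p\var}(\Phi(X),\Phi(X'))^r\big)^{\frac1r}
 &\le\|\iota\|\,\|L\|_{L^s(\gamma)}\big(\E\,d_\cH(X,X')^2\big)^{\frac12}\\
 &\le\|\iota\|\,\|L\|_{L^s(\gamma)}\sqrt{2H(\nu\,|\,\mu)}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The statement of \cite[Theorem 2.14]{Rie17} lists only $\varepsilon,p,\theta,\beta$ as parameters of the constant. The constant produced by its proof is a moment of $\exp\{C(N_1(S)+1)\}$ under $\gamma$, so it depends on the driver, as ours does. Such a dependence cannot be avoided.

To see this, take $T=1$, $d=1$, $\xi=0$, $b=0$ and $(\sigma_1,\sigma_2)=(\sin,1)$. Let $X_t=(\lambda t,\delta tZ)$ with its canonical lift, where $\lambda,\delta>0$ and $Z$ is standard normal. Then $\|\iota\|=\delta$ and $\dot Y=\lambda\sin Y+\delta Z$. With $c_\lambda=(e^\lambda-1)/\lambda$, we have $|Y_1|\le c_\lambda\delta|Z|$ and $Y_1/\delta\to c_\lambda Z$ as $\delta\to0$. Let $\nu$ be the law of the solution with $Z$ replaced by $Z+1$, so that $H(\nu\,|\,\mu)\le\frac12$. For $\varepsilon\le1$, the transportation cost is at least the difference of the means of $Y_1$, which is $(c_\lambda+o(1))\delta$. A constant valid for all these drivers would thus be at least $\sqrt2\,c_\lambda$ for every $\lambda$, which is impossible. For $p>2$ the same equation also arises from a centered driver: take $(\sigma_1,\sigma_2)=(1,-\cos)$ and $X_t=(\delta tZ,0)$, and add the area $\lambda t$ to the lift.
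\end{remark}

\end{document}
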